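\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\def\C{{\mathbb C}}
\def\cF{\mathcal{F}}
\def\om{\omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}

\begin{document}

\title[Push-forward of H\"older Monge-Amp\`ere measures]{A short proof of the
H\"older regularity of push-forwards of Monge-Amp\`ere measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Nezza and Favre that dominant
meromorphic maps between compact K\"ahler manifolds preserve the class of
Monge-Amp\`ere measures with H\"older potentials. The H\"older exponent that we
obtain is linear in the initial one.
\end{abstract}

\maketitle

\section*{Introduction}

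Let $(X,\om_X)$ and $(Y,\om_Y)$ be connected compact K\"ahler manifolds of
volume one, with respective dimensions $n\ge 1$ and $m\ge1$. We write
$dd^c=\frac{i}{\pi}\partial\bar\partial$, and $\PSH(X,\om_X)$ stands for the set
of quasi-psh functions $u\not\equiv-\infty$ with $\om_X+dd^cu\ge0$. Given
$0<\alpha\le1$, a probability measure $\mu$ on $X$ \emph{has an
$\alpha$-H\"older potential} if $\mu=(\om_X+dd^c\varphi_0)^n$ in the sense of
Bedford and Taylor, where $\varphi_0\in\PSH(X,\om_X)$ is $\alpha$-H\"older
continuous.

Such a measure can be pushed forward by a dominant meromorphic map
$f\colon X\dashrightarrow Y$. Following~\cite{DF}, fix a K\"ahler
desingularization $\Gamma$ of the graph of $f$, with projections
$\pi\colon\Gamma\to X$ and $g\colon\Gamma\to Y$. Lift $\mu$ to the Zariski open
subset of $\Gamma$ where $\pi$ is an isomorphism, extend the lift by zero, and
take its image under $g$. The result is a probability measure $f_*\mu$ on $Y$.

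Di Nezza and Favre~\cite[Theorem 1]{DF} proved that if $\mu$ has an
$\alpha$-H\"older potential, then $f_*\mu$ has a $c\,\alpha^n$-H\"older
potential, where $c>0$ depends only on $f$. The purpose of this note is to give a
simpler proof. It yields the following statement, which contains theirs since
$\alpha^n\le\alpha$.

\begin{theorem}\label{thm1}
For every dominant meromorphic map $f\colon X\dashrightarrow Y$ there is an
integer $k\ge1$ with the following property. If $\mu$ has an $\alpha$-H\"older
potential, then $f_*\mu$ has an $\alpha'$-H\"older potential whenever
$$
0<\alpha'<\frac{2\alpha}{(m+1)(2n+1)(2k+1)}~.
$$
\end{theorem}

The integer $k$ is a bound for the vanishing order of the Jacobian ideal of $g$.
The linear dependence on $\alpha$ is optimal, as the remark at the end shows.

As in~\cite{DF}, the H\"older potential on $Y$ is provided by a criterion of Dinh
and Nguy\^en. Write $\|\cdot\|_1$ for the norm of $L^1(Y,\om_Y^m)$, and set
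$$
\cF:=\Big\{u\in\PSH(Y,\om_Y)\ :\ \int_Yu\,\om_Y^m=0\Big\}~.
$$

\begin{theorem}[Dinh--Nguy\^en]\label{thm:DN}
Let $\nu$ be a probability measure on $Y$ with $\cF\subset L^1(\nu)$. Assume that
there are constants $C>0$ and $0<\beta\le1$ such that
$$
\Big|\int_Y(u-v)\,d\nu\Big|\le C\,\|u-v\|_1^{\beta}
\quad\text{for all } u,v\in\cF~.
$$
Then $\nu$ has an $\alpha'$-H\"older potential for every
$0<\alpha'<2\beta/(m+1)$.
\end{theorem}

This is the sufficiency half of the main theorem of~\cite{DN}, with the exponent
found at the end of its proof. Apart from it, we only use the Weierstrass
preparation theorem and the basic properties of quasi-psh functions.

\medskip

Let us compare with earlier work. The plan of testing $f_*\mu$ against $u-v$ and
estimating the resulting integral on $\Gamma$ is that of~\cite{DF}. There it is
carried out in three steps.
\begin{itemize}
\item A Monge-Amp\`ere equation is solved on $\Gamma$ by the subsolution theorem
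of~\cite{DDGHKZ}. Its exponent is tracked with the stability theorem
of~\cite{DZ}, and the converse of Theorem~\ref{thm:DN} is applied to the
solution.
\item The image of a volume form under $g$ is shown to have an $L^{1+\eps}$
density, after Song and Tian~\cite{ST}. This uses the resolution of coherent
ideal sheaves, the proper mapping theorem and the {\L}ojasiewicz inequality.
\item The $L^p$ norm produced by H\"older's inequality is converted into an $L^1$
norm by an interpolation estimate from~\cite{DN}, which rests on exponential
integrability.
\end{itemize}
We replace these steps by two direct inequalities. No equation is solved on
$\Gamma$, and the density of the image of the volume form is never considered.

The first inequality, Proposition~\ref{pro:volume}, comes from cutting $\Gamma$
along a level set of the Jacobian of $g$. Its closest antecedent is the proof
of~\cite[Lemma 3.2]{DW}, where Dinh and Wu treat generically finite maps by
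removing a tubular neighborhood of an analytic set containing the critical
points. They need blow-ups, the {\L}ojasiewicz inequality and exponential
integrability. Using a sublevel set of the Jacobian instead avoids all three, and
allows fibers of any dimension.

The second inequality, Proposition~\ref{pro:holder}, comes from smoothing the
potential and integrating by parts. This method is well known,
see~\cite{DNS,DDGHKZ,DN}. In~\cite{DN} the $n$ factors of the Monge-Amp\`ere
measure are smoothed one after the other, which leads to an exponent of order
$\alpha^n$. We smooth them all at once, so that no induction is needed. For the
difference between a quasi-psh function and its regularization, an exponent
linear in $\alpha$ already appears in~\cite[Theorem 4.3]{DDGHKZ}.

\section{Two inequalities on the graph: proof of Theorem~\ref{thm1}}

We shall use the following standard facts on a connected compact K\"ahler
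manifold $(Z,\om)$, see~\cite{BT,GZ}.
\begin{itemize}
\item[(a)] The functions $U\in\PSH(Z,\om)$ with $\sup_Z U=0$ form a bounded
subset of $L^2(\om^{\dim Z})$.
\item[(b)] Wedge products of closed positive $(1,1)$-currents with bounded local
potentials are closed, positive and multilinear, and their masses depend only on
the cohomology classes of the factors. If $S$ is such a product of bidimension
$(1,1)$, and $W,W'$ are differences of bounded quasi-psh functions, then
$\int_Z W\,dd^cW'\wedge S=\int_Z W'\,dd^cW\wedge S$.
\end{itemize}
By convention $|u-v|=0$ at points where $u=v=-\infty$. The letters $c,C$ denote
positive constants that may change from line to line. They may depend on $f$,
$\mu$ and the K\"ahler forms, but not on the test functions or on the parameters
$r$ and $\eps$.

Choose a K\"ahler form $\om\ge\pi^*\om_X+g^*\om_Y$ on $\Gamma$. Let $\varphi_0$
be an $\alpha$-H\"older potential of $\mu$. Then $\varphi:=\varphi_0\circ\pi$ is
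$\alpha$-H\"older and $\om$-psh. Where $\pi$ is an isomorphism, the lift of $\mu$
equals $(\pi^*\om_X+dd^c\varphi)^n$, which is at most $(\om+dd^c\varphi)^n$.
Hence
\begin{equation}\label{eq:graph}
f_*\mu\le g_*\big((\om+dd^c\varphi)^n\big)~.
\end{equation}

Since $g$ is surjective, it has rank $m$ at some point by Sard's theorem. As
$\Gamma$ is connected, the $m\times m$ minors of the Jacobian matrix of $g$ in
local coordinates cannot all vanish on a nonempty open set. Vanishing orders are
upper semicontinuous and $\Gamma$ is compact, so we may fix an integer $k\ge1$
such that \emph{at each point of $\Gamma$, one of these minors vanishes to order
at most $k$}.

\medskip

We begin with the volume form $\om^n$.

\begin{proposition}\label{pro:volume}
For all $u,v\in\cF$ we have
$$
\int_\Gamma|u\circ g-v\circ g|\,\om^n\le C\,\|u-v\|_1^{1/(2k+1)}~.
$$
\end{proposition}

\begin{proof}
Define a smooth function $J\ge0$ by $J\om^n=g^*\om_Y^m\wedge\om^{n-m}$. The
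current $g_*(\om^{n-m})$ is closed and of degree zero, so it is a constant
$\kappa$. The projection formula gives the equality of measures
\begin{equation}\label{eq:fiber}
g_*(J\om^n)=\kappa\,\om_Y^m~.
\end{equation}

For $r>0$, the set $E_r:=\{J<r^{2k}\}$ satisfies the classical estimate
\begin{equation}\label{eq:sublevel}
\int_{E_r}\om^n\le Cr^2~.
\end{equation}
It suffices to check this near a given point and for small $r$. Locally $J$ is
comparable to the sum of the squared moduli of the minors. Thus $J\ge c|h|^2$,
where $h$ is holomorphic and vanishes to order $\ell\le k$ at the point. If
$\ell=0$, then $E_r$ misses a fixed neighborhood of the point when $r$ is small.
Otherwise, Weierstrass preparation gives coordinates $(z_1,z')$ on a polydisk in
which $|h|\ge c\prod_{j=1}^{\ell}|z_1-a_j(z')|$. On $E_r$ this product is at most
$Cr^k\le Cr^\ell$. So for fixed $z'$, the coordinate $z_1$ lies in a union of
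$\ell$ disks of radius $Cr$, and Fubini's theorem gives~\eqref{eq:sublevel}.

For $u\in\cF$, the function $u\circ g$ is $\om$-psh, and
$\sup_\Gamma u\circ g=\sup_Yu\in[0,C]$ by (a) applied on $Y$. By (a) applied on
$\Gamma$, the function $W:=|u\circ g-v\circ g|$ therefore satisfies
$\|W\|_{L^2(\om^n)}\le C$. We use the Cauchy-Schwarz inequality on $E_r$, and the
bound $1\le r^{-2k}J$ on its complement. By~\eqref{eq:fiber}
and~\eqref{eq:sublevel},
$$
\int_\Gamma W\om^n
\le\|W\|_{L^2(\om^n)}\Big(\int_{E_r}\om^n\Big)^{1/2}
+r^{-2k}\int_\Gamma WJ\,\om^n
\le Cr+\kappa\,r^{-2k}\|u-v\|_1~.
$$
We may assume $u\ne v$, and we take $r=\|u-v\|_1^{1/(2k+1)}$.
\end{proof}

Next we compare $(\om+dd^c\varphi)^n$ with $\om^n$. The map $g$ plays no role
here.

\begin{proposition}\label{pro:holder}
For all $U,V\in\PSH(\Gamma,\om)$ and $0<\eps\le1$ we have
$$
\int_\Gamma|U-V|\,(\om+dd^c\varphi)^n
\le C\eps^\alpha+C\eps^{-2n}\int_\Gamma|U-V|\,\om^n~.
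$$
\end{proposition}

\begin{proof}
Put $W:=|U-V|$. Since $|\max\{U,-j\}-\max\{V,-j\}|$ increases to $W$ as
$j\to\infty$, we may assume that $U$ and $V$ are bounded. By compactness, it is
enough to bound the integral on the left over a coordinate ball $B=\{|z|<1\}$, in
a chart containing $\{|z|\le3\}$.

Fix $M>\sup|\varphi|$, and set
$$
\psi:=\max\{\varphi+M(2-|z|^2),\,0\}\quad\text{on }\{|z|<3\}~.
$$
This function equals $\varphi+M(2-|z|^2)$ on $B$ and vanishes for
$|z|\ge\sqrt3$. Extended by zero, it is an $\alpha$-H\"older function on $\C^n$,
and $\psi+K|z|^2$ is psh for some constant $K$. Let $\psi_\eps$ be the
convolution of $\psi$ with a standard smoothing kernel supported in the ball of
radius $\eps$. Then $\psi_\eps+K|z|^2$ is psh as well, and
$$
|\psi-\psi_\eps|\le C\eps^\alpha~,\qquad
\|\psi_\eps\|_{\mathcal{C}^2}\le C\eps^{-2}~.
$$
Both $\psi$ and $\psi_\eps$ are compactly supported in $\{|z|<3\}$, so we can
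view them as functions on $\Gamma$. For a large constant $A$ independent of
$\eps$, the currents
$$
T:=A\om+dd^c\psi\quad\text{and}\quad T_\eps:=A\om+dd^c\psi_\eps
$$
are positive on $\Gamma$, and $T-(\om+dd^c\varphi)$ is a smooth positive form on
$B$. In particular, $(\om+dd^c\varphi)^n\le T^n$ on $B$. Moreover
$T_\eps^n\le C\eps^{-2n}\om^n$ on $\Gamma$.

Now $T^n-T_\eps^n=dd^c(\psi-\psi_\eps)\wedge S$, where
$S:=\sum_{j=0}^{n-1}T^j\wedge T_\eps^{n-1-j}$. Since $W=2\max\{U,V\}-U-V$, we
have $dd^cW=R_+-R_-$, where
$$
R_+:=2\big(\om+dd^c\max\{U,V\}\big)\quad\text{and}\quad R_-:=2\om+dd^c(U+V)
$$
are closed positive currents in the class of $2\om$. By (b),
\begin{align*}
\int_BW\,(\om+dd^c\varphi)^n\le\int_\Gamma W\,T^n
&=\int_\Gamma(\psi-\psi_\eps)\,(R_+-R_-)\wedge S+\int_\Gamma W\,T_\eps^n\\
&\le C\eps^\alpha\int_\Gamma(R_++R_-)\wedge S+C\eps^{-2n}\int_\Gamma W\om^n~.
\end{align*}
Finally $\int_\Gamma(R_++R_-)\wedge S=4nA^{n-1}\int_\Gamma\om^n$, which does not
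depend on $U$, $V$ or $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $N:=(2n+1)(2k+1)$. By (a), the set $\cF$ has finite diameter $D$ for the norm
$\|\cdot\|_1$. Given distinct $u,v\in\cF$, define $\eps\in(0,1]$ by
$\|u-v\|_1=D\eps^N$. We apply~\eqref{eq:graph}, then
Proposition~\ref{pro:holder} with $U=u\circ g$ and $V=v\circ g$, and then
Proposition~\ref{pro:volume}. This gives
$$
\int_Y|u-v|\,d(f_*\mu)\le C\eps^\alpha+C\eps^{-2n}\,\eps^{2n+1}
\le C\,\|u-v\|_1^{\alpha/N}~.
$$
Taking $v=0$ shows that $\cF\subset L^1(f_*\mu)$. So Theorem~\ref{thm:DN} applies
to $f_*\mu$ with $\beta=\alpha/N$, and provides an $\alpha'$-H\"older potential
for every $0<\alpha'<2\alpha/((m+1)N)$.
\end{proof}

\begin{remark}
On $\mathbb{P}^1$, consider the probability measure
$\mu_\alpha:=\alpha^{-1}dd^c\log(1+|z|^\alpha)$. Its potential is H\"older
continuous with exponent $\alpha$, and with no larger exponent. This measure is
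invariant under rotations and gives mass $r^\alpha/(1+r^\alpha)$ to the disk
$\{|z|<r\}$. For $f(z)=z^q$ we therefore have $f_*\mu_\alpha=\mu_{\alpha/q}$.
Thus the exponent in Theorem~\ref{thm1} has the right order in $\alpha$, and the
factor in front of $\alpha$ must depend on $f$. We do not claim that our value of
this factor is optimal.
\end{remark}

\end{document}
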